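\documentclass[a4paper]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2.6cm,vmargin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Res}{Res}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ct}{\mathsf{c}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\DZ}{\mathrm{DZ}}
\newcommand{\ren}{\mathrm{ren}}
\newcommand{\cyc}{\mathrm{cyc}}

\title[Generalised Dubrovin--Zhang prepotentials without pole collision]{Prepotentials of generalised Dubrovin--Zhang form without pole collision: Dynkin type A}
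\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Proserpio and van Gemst classified the Frobenius manifolds obtained by shifting fundamental characters in the type $A$ relativistic Toda spectral curve. They then determined the structure of the prepotentials by colliding simple poles and renormalising. We give a short direct proof of both results. At each pole of the superpotential, the residue of the three-point form is affine in the regular part of the superpotential, and by the Leibniz rule the linear terms add up to third derivatives of an explicit double residue. This gives closed formulae for the contributions of movable poles of every order. The conjecture of Ma and Zuo follows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In flat coordinates, a Frobenius manifold is encoded by one solution of the WDVV equations, its prepotential \cite{Dub96}. A Landau--Ginzburg model $(\lambda,\phi)$ expresses the third derivatives of this function as residues. Integrating them for a whole family of superpotentials is a separate problem.

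When $\lambda$ is a Laurent polynomial in $\mu$ and $\phi=\dd\log\mu$, the answer is the type $A$ prepotential of Dubrovin and Zhang \cite{DZ98}. This model arises from the spectral curve of the relativistic Toda chain \cite{BvG22}. Zuo \cite{Zuo20} and Ma and Zuo \cite{MZ24} added one movable pole to $\lambda$, and the second paper conjectures the form of the prepotential when this pole has arbitrary order. Proserpio and Strachan \cite{PS26} computed the prepotential for any number of simple movable poles.

Poles of arbitrary number and order were treated by Proserpio and van Gemst \cite{PvG26}, whose proof is the only one we know of. It starts from the formula of \cite{PS26} and lets the simple poles collide. It needs a convergence theory for the colliding poles, Puiseux expansions of the critical points absorbed in the collision, estimates for the divergent residues, and a renormalisation.

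The present paper works at the given superpotential instead. The prepotential comes from three residue lemmas and the Leibniz rule. No result of \cite{PvG26} or \cite{PS26} is used, and simple poles are just a special case.

\subsection{Main results}

Fix integers $n,k\geq1$ and a partition $\pi=(m_1,\dots,m_s)$ of $p\geq0$, and put $\ell=n+k+p-1$. In the notation of \cite{PvG26}, $n=\hat\ell+1$, $s=\ell(\pi)$, and $k=\bar k$ is the first shifted Dynkin node. The models in question are
\begin{equation}\label{eq:LG}
\lambda=\frac{w_0\,Q_\ell(\mu)}{\mu^k\prod_{\alpha=1}^s(\mu-w_{-\alpha})^{m_\alpha}},\qquad
Q_\ell=1+\sum_{i=1}^{\ell}w_i(-\mu)^i+(-\mu)^{\ell+1},\qquad \phi=\dd\log\mu,
\end{equation}
where $w_0\neq0$ and the $w_{-\alpha}$ are distinct, non-zero, and not roots of $Q_\ell$. The first result is the classification.

\begin{theorem}[{\cite[Theorem 1.1]{PvG26}}]\label{thm:class}
Let $I\subset\{1,\dots,\ell\}$ have minimum $k$ and maximum $k+p$. For $i\in I$ replace $w_i$ by $w_i+f_i\lambda/w_0$ in $Q_\ell$, with $f_k\neq0$ and $f_{k+p}=1$, and solve $Q_\ell=0$ for $\lambda$. Up to the sign of $w_0$, the solution has the form \eqref{eq:LG}. Consider the family of solutions with a given $\pi$. If $I=\{k,k+1,\dots,k+p\}$, it is a semisimple Frobenius manifold of charge one and dimension $\ell+1+s$. Otherwise its metric is degenerate.
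\end{theorem}

For the main result, rescale $\mu$ so that $\lambda\sim\mu^n$ at infinity, and put $z=\log\mu$. Let $\beta_\alpha$ be the position of the $\alpha$th movable pole in the variable $z$, and let
\[
P_\alpha(z)=\sum_{i=1}^{m_\alpha}\frac{c_{i\alpha}}{(z-\beta_\alpha)^i}
\]
be the principal part of $\lambda$ there. The $\beta_\alpha$ and $c_{i\alpha}$ are the \emph{collision coordinates} of \cite{PvG26}. Partial fractions give
\begin{equation}\label{eq:pf}
\lambda(z)=h(z)+\sum_{\alpha=1}^s\Res_{\zeta=\beta_\alpha}\frac{e^z}{e^z-e^\zeta}P_\alpha(\zeta)\,\dd\zeta,\qquad
h(z)=\sum_{j=-k}^{n}h_je^{jz},\qquad h_n=1.
\end{equation}
Thus $h$ is a Dubrovin--Zhang superpotential. Let $\underline t$ be its flat coordinates and $F^{\DZ}(\underline t)\in\A$ its prepotential; the ring $\A$ is recalled in Section \ref{sec:DZ}. We write $[x^iy^j]$ for the extraction of a Taylor coefficient.

\begin{theorem}[{\cite[Theorem 1.2]{PvG26}, with closed formulae}]\label{thm:main}
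The prepotential of \eqref{eq:LG} is
\begin{equation}\label{eq:F}
F_\pi=F^{\DZ}(\underline t)+\sum_{\alpha=1}^sF_{\ren}^{(m_\alpha)}(\beta_\alpha,\underline c_\alpha)
+\sum_{\alpha=1}^s\sum_{i=1}^{m_\alpha}\Lambda_i(\underline t,\beta_\alpha)\,c_{i\alpha}+\sum_{\alpha<\gamma}F_{\mathrm{int}}^{\alpha,\gamma},
\end{equation}
where
\begin{align}
F^{(m)}_{\ren}(\beta,\underline c)&=\tfrac12c_1^2\beta+\tfrac12\sum_{i,j=1}^mc_ic_j\,[x^{i-1}y^{j-1}]\Bigl(\log\frac{e^x-e^y}{x-y}+ij\log\frac{x-y}{\kappa(x)-\kappa(y)}\Bigr),\label{eq:Fren}\\
\Lambda_i(\underline t,\nu)&=\frac{\partial_\nu^{\,i-1}}{(i-1)!}\Bigl(\sum_{j\neq0}\frac{h_j}{j}e^{j\nu}+h_0\nu+q_\infty(\underline t)\Bigr),\label{eq:Lambda}\\
F_{\mathrm{int}}^{\alpha,\gamma}&=\sum_{i=1}^{m_\alpha}\sum_{j=1}^{m_\gamma}c_{i\alpha}c_{j\gamma}\,\frac{\partial_{\beta_\alpha}^{\,i-1}}{(i-1)!}\frac{\partial_{\beta_\gamma}^{\,j-1}}{(j-1)!}\log(e^{\beta_\alpha}-e^{\beta_\gamma}).\label{eq:Fint}
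\end{align}
Here $\kappa(x)=(\sum_ic_ix^{-i})^{-1/m}$, and $q_\infty$ is the quadratic form in \eqref{eq:q}. Moreover:
\begin{enumerate}
\item $\Lambda_i\in\A[\nu,e^{\pm\nu}]$.
\item For some polynomials $N_j^{\alpha,\gamma}$,
\[
F_{\mathrm{int}}^{\alpha,\gamma}=c_{1\alpha}c_{1\gamma}\log(e^{\beta_\alpha}-e^{\beta_\gamma})+\sum_{j=1}^{m_\alpha+m_\gamma-2}\frac{N_j^{\alpha,\gamma}(e^{\beta_\alpha},e^{\beta_\gamma},\underline c_\alpha,\underline c_\gamma)}{(e^{\beta_\alpha}-e^{\beta_\gamma})^j}.
\]
\item $F^{(m)}_{\ren}=\frac12c_1^2\beta+\frac1{2m}c_1^2\log c_m+G^{(m)}$, where $G^{(m)}\in\mathbb Q[c_1,\dots,c_{m-1},c_m^{\pm1}]$ is a polynomial if $m\leq2$. So, apart from the $s$ terms $\frac1{2m_\alpha}c_{1\alpha}^2\log c_{m_\alpha\alpha}$, the function $F_\pi$ is polynomial in the $c_{i\alpha}$ and in the inverses of the leading coefficients of the poles of order at least three.
\item $F_\pi$ is invariant under permutations of poles of equal order, up to the quadratic terms coming from the branch of the logarithm.
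\item $F^{(m)}_{\ren}$ is the renormalised limit of the logarithmic sector for a collision of $m$ simple poles (Proposition \ref{prop:limit}).
\end{enumerate}
\end{theorem}

Several ingredients come from earlier work. The flat coordinates are those of \cite{Dub96,DZ98}, and the shape of \eqref{eq:F} is that found in \cite{PS26,PvG26}. General formulae for such prepotentials appear in \cite{Dub96,Kri94,Rej23}, but they do not separate the dependence on the different poles. Lemma \ref{lem:mom} is a local form of the familiar identity for second flat derivatives of a superpotential \cite{DVV91}, which also underlies the open WDVV solutions of \cite{Alm25,BR26}. Lemma \ref{lem:Phi} uses the fact, known from dispersionless hierarchies, that second derivatives of a prepotential are Grunsky coefficients \cite{Kri94,Teo03}; see \cite{Bas25,Ma26} for Hurwitz spaces. Double contour integrals with a logarithmic kernel occur in the potentials of infinite-dimensional Frobenius manifolds \cite{WX12,MWZ20}. Our contribution is to linearise at each pole (Lemma \ref{lem:lin}) and to sum the results (Proposition \ref{prop:sum}).

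\subsection{Organisation of the paper}
Section \ref{sec:bg} fixes conventions and states the two results that we quote. Section \ref{sec:flat} contains the linearisation, the flat coordinates and the proof of Theorem \ref{thm:class}. Theorem \ref{thm:main} is proved in Section \ref{sec:prep}, which ends with examples. Section \ref{sec:conc} concludes.

\section{Background}\label{sec:bg}

\subsection{Hurwitz Frobenius manifolds}
Let $\M_\pi$ be the space of rational functions of $\mu$ with $\lambda\sim\mu^n$ at infinity, a pole of order $k$ at zero, poles of orders $m_\alpha$ at distinct points $e^{\beta_\alpha}$, and no other poles. We work locally on $\M_\pi$, with fixed branches of roots and logarithms. A prime denotes $\partial_z$, and vector fields act at fixed $z$ unless we say otherwise. The metric and the three-point function are
\begin{equation}\label{eq:res}
\eta(Y,Z)=\sum_{\lambda'=0}\Res\frac{Y\lambda\,Z\lambda}{\lambda'}\,\dd z,\qquad
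\ct(X,Y,Z)=\sum_{\lambda'=0}\Res\frac{X\lambda\,Y\lambda\,Z\lambda}{\lambda'}\,\dd z.
\end{equation}
By \cite[Theorem 5.1]{Dub96}, they make $\M_\pi$ a semisimple Frobenius manifold whose Euler field $E$ generates the scaling of $\lambda$. Since $\eta$ has degree one under this scaling, the charge is one.

A prepotential is a function $F$ with $XYZF=\ct(X,Y,Z)$ for all flat vector fields. It is unique up to a polynomial of degree two in the flat coordinates. Our sign in \eqref{eq:res} is the one in which the prepotentials of \cite[Section 5]{PvG26} are written. The opposite sign replaces $F$ by $-F$.

To pass from \eqref{eq:LG} to $\M_\pi$, replace $\mu$ by $\sigma\mu$, where $(-1)^{\ell+1}w_0\sigma^n=1$. The numerator becomes an arbitrary monic polynomial with non-zero constant term $\pm\sigma^{-\ell-1}$, so the $w_i$ are local coordinates on $\M_\pi$, and
\begin{equation}\label{eq:gauge}
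w_{-\alpha}=\sigma e^{\beta_\alpha},\qquad h_{-k}=\pm\sigma^{-\ell-1}e^{-\sum_\alpha m_\alpha\beta_\alpha}.
\end{equation}
The substitution changes $X\lambda$ by a multiple of $\lambda'$, which does not affect \eqref{eq:res}.

The $\alpha$th summand of \eqref{eq:pf} is rational in $\mu$, has its only pole at $e^{\beta_\alpha}$, and has principal part $P_\alpha$ there. It equals $0$ at $\mu=0$ and $c_{1\alpha}$ at $\mu=\infty$. This justifies \eqref{eq:pf}, and shows that $h_{-k},\dots,h_{n-1}$, $\beta_\alpha$, $c_{i\alpha}$ are coordinates on $\M_\pi$. The vanishing at $\mu=0$ is a convention which fixes $h_0$.

\subsection{Dubrovin--Zhang manifolds}\label{sec:DZ}
For $p=0$ we have $\lambda=h$, and \eqref{eq:res} is the Frobenius structure on the orbit space of the extended affine Weyl group $\widetilde W^{(k)}(A_{n+k-1})$ \cite[Theorems 2.1 and 3.1]{DZ98}; see also \cite{BvG22}. Its prepotential $F^{\DZ}$ lies in $\A=\CC[\underline t][e^{t_*}]$. Here $t_*$ is the flat coordinate with $Et_*=\frac1n+\frac1k$, which is unique up to an additive constant.

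\section{Flat coordinates and spectral curves in type A}\label{sec:flat}

\subsection{The residue at one pole}
Label the poles of $\lambda$ by $a\in\{0,\infty,1,\dots,s\}$. We write $\Res_a$ for the residue at $\mu=0$, $\mu=\infty$ or $\mu=e^{\beta_a}$ respectively. By the residue theorem, each sum in \eqref{eq:res} may be replaced by $-\sum_a\Res_a$. Put
\[
P_0=P_\infty=h,\qquad m_0=k,\qquad m_\infty=n.
\]
At the pole $a$, define
\[
r_a=\lambda-P_a,\qquad \xi_X=\frac{XP_a}{P_a'},\qquad T_a(X,Y,Z)=-\Res_a\frac{XP_a\,YP_a\,ZP_a}{P_a'}\,\dd z.
\]
We omit the index $a$ when the pole is fixed, and $\sum_{\cyc}$ denotes the sum over cyclic permutations of $X,Y,Z$.

\begin{lemma}\label{lem:lin}
At every pole $a$, and for all vector fields $X,Y,Z$,
\begin{align}
-\Res_a\frac{Y\lambda\,Z\lambda}{\lambda'}\,\dd z&=-\Res_a\xi_Y\xi_Z\,\dd P,\label{eq:lin2}\\
-\Res_a\frac{X\lambda\,Y\lambda\,Z\lambda}{\lambda'}\,\dd z&=T_a(X,Y,Z)+\Res_a\Bigl(\xi_X\xi_Y\xi_Z\,r'-\sum_{\cyc}\xi_Y\xi_Z\,Xr\Bigr)\dd P.\label{eq:lin3}
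\end{align}
\end{lemma}

\begin{proof}
Put $u=1/P'$. The functions $u$, $\xi_X$, $r'$ and $Xr$ are holomorphic at $a$, and $u$ vanishes there. The two integrands are
\[
u^{-1}\frac{(\xi_Y+uYr)(\xi_Z+uZr)}{1+ur'}\qquad\text{and}\qquad
u^{-2}\frac{(\xi_X+uXr)(\xi_Y+uYr)(\xi_Z+uZr)}{1+ur'}.
\]
Expand them in powers of $u$. The negative powers give the stated terms. The rest is holomorphic at $a$, which suffices at a movable pole.

At $0$ and $\infty$ the form $\dd z$ has a simple pole, so we also need the rest to vanish. Every monomial in the coefficient of $u^0$ contains both a $\xi$ and a derivative of $r$. At $0$ the derivatives of $r$ vanish, because $\lambda-h$ vanishes there. At $\infty$ the $\xi$'s vanish, because $h$ is monic.
\end{proof}

\subsection{The metric}
Near the pole $a$, take the local parameter $\kappa$ with $P_a=\kappa^{-m_a}$, and expand
\begin{equation}\label{eq:tau}
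z=\delta_a\log\kappa+\sum_{j\geq0}\tau_{j,a}\kappa^j,\qquad \delta_0=1,\quad\delta_\infty=-1,\quad\delta_\alpha=0.
\end{equation}
Then $\tau_{0,\alpha}=\beta_\alpha$, and we choose $\kappa\sim1/\mu$ at infinity, so that $\tau_{0,\infty}=0$. Differentiating $P_a=\kappa^{-m_a}$ shows that
\begin{equation}\label{eq:Xz}
Xz=-\xi_X\quad\text{at fixed }\kappa.
\end{equation}
We also set
\begin{equation}\label{eq:q}
q_a=\frac{m_a}2\sum_{i+j=m_a}\tau_{i,a}\tau_{j,a};\qquad\text{in particular}\qquad q_\infty=\frac n2\sum_{i=1}^{n-1}\tau_{i,\infty}\tau_{n-i,\infty}.
\end{equation}

\begin{proposition}\label{prop:flat}
The functions $\underline t=(\tau_{1,\infty},\dots,\tau_{n-1,\infty},\tau_{0,0},\dots,\tau_{k,0})$ and $\tau_{j,\alpha}$, for $0\leq j\leq m_\alpha$, are flat coordinates on $\M_\pi$, with
\begin{equation}\label{eq:eta}
\eta=\sum_am_a\sum_{i+j=m_a}\dd\tau_{i,a}\otimes\dd\tau_{j,a}.
\end{equation}
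The $\underline t$ are flat coordinates of the Dubrovin--Zhang manifold of $h$, with $t_*=\tau_{0,0}$, and $h_j\in\A$. The functions $h_0$, $c_{1\alpha}$ and $\tau_{j,a}$, for $j\leq m_a$, are linear in the flat coordinates.
\end{proposition}

\begin{proof}
Write each Laurent coefficient as a residue, integrate by parts, and use $\dd P=-m\kappa^{-m-1}\dd\kappa$. For $j>0$ this gives
\begin{gather}
h_j=\frac nj[\kappa^{n-j}]\exp\Bigl(-j\sum_{i\geq1}\tau_{i,\infty}\kappa^i\Bigr),\qquad
h_{-j}=\frac kj\,e^{j\tau_{0,0}}[\kappa^{k-j}]\exp\Bigl(j\sum_{i\geq1}\tau_{i,0}\kappa^i\Bigr),\label{eq:hj}\\
c_{j\alpha}=\frac{m_\alpha}j[\kappa^{m_\alpha}]\Bigl(\sum_{i\geq1}\tau_{i,\alpha}\kappa^i\Bigr)^j.\label{eq:cj}
\end{gather}
In particular $c_{1\alpha}=m_\alpha\tau_{m_\alpha,\alpha}$ and $c_{m_\alpha\alpha}=\tau_{1,\alpha}^{m_\alpha}$. The residues of $h\,\dd z$ at $0$ and $\infty$ give $h_0=k\tau_{k,0}=-n\tau_{n,\infty}$. These relations are triangular with non-zero diagonal, so the listed functions are coordinates.

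Inserting \eqref{eq:Xz} into \eqref{eq:lin2} gives \eqref{eq:eta}, which is constant and non-degenerate. The case $p=0$ shows that the $\underline t$ are flat for $h$. Scaling $h$ by $e^\epsilon$ and making it monic again multiplies $h_{-k}=e^{k\tau_{0,0}}$ by $e^{(1+k/n)\epsilon}$. Hence $E\tau_{0,0}=\frac1n+\frac1k$, so we may take $t_*=\tau_{0,0}$. Now \eqref{eq:hj} shows that $h_j\in\A$.
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The shifted equation is linear in $\lambda$, with solution $\lambda=-w_0Q_\ell/\sum_{i\in I}f_i(-\mu)^i$. Factorising the denominator gives \eqref{eq:LG}. If $I$ has no gaps, the $w_{-\alpha}$ are unconstrained. The family is then locally $\M_\pi$, and Section \ref{sec:bg} applies.

A gap forces a coefficient of $\prod_\alpha(\mu-w_{-\alpha})^{m_\alpha}$ to vanish. The family is then cut out of $\M_\pi$ by non-trivial conditions on the $w_{-\alpha}$ alone. At a smooth point, choose a non-zero conormal vector $\omega=\sum_\alpha\omega_\alpha\,\dd\log w_{-\alpha}$. By \eqref{eq:gauge}, each $\log w_{-\alpha}$ is an affine function of $t_*$ and the $\beta_\gamma$. By \eqref{eq:eta}, the vector dual to $\omega$ is therefore a combination of $\partial/\partial\tau_{k,0}$ and the $\partial/\partial\tau_{m_\gamma,\gamma}$. Such a vector annihilates $t_*$ and the $\beta_\gamma$, hence all the $w_{-\alpha}$. It is thus non-zero, tangent to the family, and orthogonal to it.
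\end{proof}

\section{The prepotential}\label{sec:prep}

From now on $X,Y,Z$ are flat vector fields. We integrate the two parts of \eqref{eq:lin3} in turn.

\subsection{Two local lemmas}
Put $\langle f,g\rangle_a=\Res_afg\,\dd z$. Call a germ $g$ \emph{regular} at $a$ if $g\,\dd z$ is holomorphic there. At $0$ and $\infty$ this requires $g$ to vanish.

\begin{lemma}\label{lem:mom}
If $g$ is regular at $a$, then
\[
\langle YZP,g\rangle_a=-\Res_a\xi_Y\xi_Z\,g'\,\dd P,\qquad
\langle XYZP,g\rangle_a=\Res_a\xi_X\xi_Y\xi_Z\,g''\,\dd P.
\]
\end{lemma}

\begin{proof}
The identities are pointwise on $\M_\pi$, so we may take $g$ to be independent of the parameters. Write $g\,\dd z=\dd S$ with $S$ holomorphic at $a$. Then
\[
\langle P,g\rangle_a=-\Res_{\kappa=0}S(z(\kappa))\,\dd(\kappa^{-m}).
\]
Differentiate the left side at fixed $z$ and the right side at fixed $\kappa$. By Proposition \ref{prop:flat}, the second and third flat derivatives of $z(\kappa)$ are $O(\kappa^{m+1})$, so they contribute no residue. The remaining terms of the chain rule are $S''\,Yz\,Zz$ and $S'''\,Xz\,Yz\,Zz$ respectively. Now use \eqref{eq:Xz}.
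\end{proof}

For a movable pole, write $x=z-\beta$, regard $P=\sum_ic_ix^{-i}$ and $\kappa=P^{-1/m}$ as functions of $x$, and put
\[
L(x,y)=\log\frac{x-y}{\kappa(x)-\kappa(y)},\qquad
\Phi_m(\underline c)=\frac12\sum_{i,j=1}^mij\,c_ic_j\,[x^{i-1}y^{j-1}]L.
\]
The function $L$ is symmetric and holomorphic near the origin.

\begin{lemma}\label{lem:Phi}
$T_\alpha(X,Y,Z)=XYZ\,\Phi_{m_\alpha}(\underline c_\alpha)$.
\end{lemma}

\begin{proof}
Both sides involve only the coordinates of the pole $\alpha$. If $X=\partial_\beta$, then $XP=-P'$, so $T(X,Y,Z)=\Res YP\,ZP\,\dd x$. This vanishes, since $YP\,ZP\in x^{-2}\CC[x^{-1}]$, and so does $\partial_\beta\Phi_m$. We may therefore fix $\beta$ and work with $\tau_1,\dots,\tau_m$. Define the symmetric tensor
\[
\Theta(Y,Z)=\Res_{x=0}\Res_{y=0}L(x,y)\,YP(x)\,ZP(y)\,\dd x\,\dd y.
\]

Take $\kappa(x)$ and $\kappa(y)$ as the variables of integration. By \eqref{eq:Xz}, the polar part of $YP\,\dd x$ is $m\sum_{j=1}^m(Y\tau_j)\kappa^{j-m-1}\dd\kappa$, which has constant coefficients. So in $X\Theta(Y,Z)$ only $L$ is differentiated, and \eqref{eq:Xz} gives
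\[
X\Theta(Y,Z)=-\Res_{x=0}\Res_{y=0}\frac{\xi_X(x)-\xi_X(y)}{x-y}\,YP(x)\,ZP(y)\,\dd x\,\dd y
=-\Res_{x=0}\xi_X\,YP\,ZP\,\dd x=T(X,Y,Z).
\]
The middle equality is checked on monomials: with $x^l$, $x^{-i}$, $x^{-j}$ in place of $\xi_X$, $YP$, $ZP$, where $l\geq0$ and $i,j\geq1$, both residues equal $\delta_{l,i+j-1}$.

The radial field $D=\sum_j\tau_j\partial/\partial\tau_j$ rescales $x$, so $DP=-xP'=\sum_iic_ix^{-i}$. Hence
\[
\Phi_m=\tfrac12\Theta(D,D),\qquad T(D,Y,Z)=\Res_{x=0}x\,YP\,ZP\,\dd x=Yc_1\,Zc_1.
\]
Since $\nabla_ZD=Z$ and $c_1=m\tau_m$, differentiating twice gives
\[
Z\Phi_m=\Theta(D,Z)+\tfrac12c_1\,Zc_1,\qquad YZ\Phi_m=\Theta(Y,Z)+\tfrac32\,Yc_1\,Zc_1.
\]
The last term is constant, so $XYZ\Phi_m=X\Theta(Y,Z)=T(X,Y,Z)$.
\end{proof}

\subsection{Summing over the poles}
Define kernels $K_{ab}(z,\zeta)$, for $z$ near the pole $a$ and $\zeta$ near the pole $b$, by
\begin{gather*}
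K_{0\alpha}=\log(1-e^{z-\zeta}),\qquad K_{\infty\alpha}=\log(1-e^{\zeta-z}),\\
K_{\alpha\alpha}=\log\frac{e^z-e^\zeta}{z-\zeta},\qquad K_{\alpha\gamma}=\log(e^z-e^\zeta)\quad(\alpha<\gamma).
\end{gather*}
Extend them by $K_{ba}(\zeta,z)=K_{ab}(z,\zeta)$, and put $K_{ab}=0$ if $a,b\in\{0,\infty\}$. The kernels are regular in each variable and do not depend on the parameters. Set
\[
R_a(z)=\sum_b\langle P_b,K_{ab}(z,\cdot)\rangle_b,\qquad B=\frac12\sum_a\langle P_a,R_a\rangle_a.
\]
Each $R_a$ is regular at $a$. Expanding the logarithms, the terms $b=0,\infty$ of $R_\alpha$ add up to
\begin{equation}\label{eq:H}
\sum_{j\neq0}\frac{h_j}j\,e^{jz},
\end{equation}
whose derivative is $h-h_0$. Also, $\partial_zK_{a\gamma}$ equals $e^z/(e^z-e^\zeta)$, less $1$ if $a=\infty$, and less $1/(z-\zeta)$ if $a=\gamma$. Comparing with \eqref{eq:pf}, we find that
\begin{equation}\label{eq:r}
r_a=R_a'+C_a,\qquad\text{where}\quad C_0=0,\quad C_\infty=\sum_\alpha c_{1\alpha},\quad C_\alpha=h_0.
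\end{equation}

\begin{proposition}\label{prop:sum}
A prepotential of $\M_\pi$ is
\begin{equation}\label{eq:sum}
F^{\DZ}+\sum_\alpha\Phi_{m_\alpha}(\underline c_\alpha)+B+\sum_aC_aq_a.
\end{equation}
\end{proposition}

\begin{proof}
Insert \eqref{eq:r} into \eqref{eq:lin3}, and apply Lemma \ref{lem:mom} with $g=R_a$ and $g=XR_a$. By \eqref{eq:Xz} and \eqref{eq:q} we have $-\Res_a\xi_Y\xi_Z\,\dd P=YZq_a$. Therefore
\[
\ct(X,Y,Z)=\sum_aT_a+\sum_a\Bigl(\langle XYZP_a,R_a\rangle_a+\sum_{\cyc}\langle YZP_a,XR_a\rangle_a\Bigr)+\sum_a\sum_{\cyc}XC_a\,YZq_a.
\]
In the first sum, $T_0+T_\infty$ is the three-point function of $h$, which is $XYZF^{\DZ}$. The remaining $T_\alpha$ are given by Lemma \ref{lem:Phi}.

The second sum is $XYZB$. Indeed, $2B$ is a symmetric bilinear form, independent of the parameters, evaluated on two copies of $(P_a)_a$. The Leibniz rule gives eight terms. By symmetry they are equal in pairs, and the four displayed terms represent the four pairs.

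The third sum is $XYZ\sum_aC_aq_a$, because $C_a$ is linear and $q_a$ is quadratic in the flat coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except \textup{(5)}]
We expand \eqref{eq:sum} using
\[
\langle P_\alpha,g\rangle_\alpha=\sum_ic_{i\alpha}\frac{g^{(i-1)}(\beta_\alpha)}{(i-1)!}.
\]
The terms of $B$ with kernel $K_{\alpha\gamma}$, $\alpha\neq\gamma$, give \eqref{eq:Fint}. Since $K_{\alpha\alpha}(\beta+x,\beta+y)=\beta+\log\frac{e^x-e^y}{x-y}$, the term with kernel $K_{\alpha\alpha}$ and $\Phi_{m_\alpha}$ together give \eqref{eq:Fren}. The other terms of $B$ pair each $P_\alpha$ with \eqref{eq:H}. Finally $\langle P_\alpha,z\rangle_\alpha=-\frac12\Res_\alpha z^2\,\dd P_\alpha=q_\alpha$, so
\[
\sum_aC_aq_a=\sum_\alpha\langle P_\alpha,h_0z+q_\infty\rangle_\alpha.
\]
Together with \eqref{eq:H}, this gives \eqref{eq:Lambda}, and \eqref{eq:F} is proved.

Part (1) holds because $h_j,q_\infty\in\A$. Part (2) holds because a derivative of order $j\geq1$ of $\log(e^{\beta_\alpha}-e^{\beta_\gamma})$ is a polynomial in $e^{\beta_\alpha},e^{\beta_\gamma}$ divided by $(e^{\beta_\alpha}-e^{\beta_\gamma})^j$. Part (4) is visible in \eqref{eq:F}--\eqref{eq:Fint}. For (3), write
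\[
\kappa(x)=c_m^{-1/m}\,x\,\Bigl(1+\frac{c_{m-1}}{c_m}x+\dots+\frac{c_1}{c_m}x^{m-1}\Bigr)^{-1/m}.
\]
The constant term of $L$ is $\frac1m\log c_m$, and its other Taylor coefficients are polynomials in the $c_i/c_m$ with rational coefficients. For $m=1$ they vanish. For $m=2$ the coefficient of $x^{i-1}y^{j-1}$ is a multiple of $(c_1/c_2)^{i+j-2}$, so it contributes a multiple of $c_1^2$ to $\Phi_2$.
\end{proof}

\subsection{The renormalised limit}
The prepotential is now known. It remains to match \eqref{eq:Fren} with the definition of the renormalised limit in \cite[Section 5.4]{PvG26}, which we recall.

Replace a pole with data $(\beta,c_1,\dots,c_m)$ by simple poles at distinct points $\beta_i=\beta+\Delta_i$, where $\sum_i\Delta_i=0$. Their residues $\rho_i$ in the variable $z$ are fixed by $\sum_i\rho_i\Delta_i^{j-1}=c_j$ for $j=1,\dots,m$. All other data are unchanged. By \eqref{eq:F}, the new prepotential is $F_{\log}+F_{\mathrm{lin}}$, where
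\[
F_{\log}=\tfrac12\sum_i\rho_i^2\log(\rho_ie^{\beta_i})+\sum_{i<j}\rho_i\rho_j\log(e^{\beta_i}-e^{\beta_j})
\]
and $F_{\mathrm{lin}}$ has degree at most one in the $\rho_i$. To renormalise $F_{\log}$ is to subtract its divergent part, and a finite correction, so that the whole prepotential tends to $F_\pi$ as $\Delta\to0$. The resulting limit of $F_{\log}$ is thus $F_\pi-\lim F_{\mathrm{lin}}$.

\begin{proposition}\label{prop:limit}
Let $\Psi=\frac12\sum_i\rho_i^2\log\rho_i+\sum_{i<j}\rho_i\rho_j\log(\Delta_i-\Delta_j)$. With compatible branches of the logarithms, as $\Delta\to0$,
\[
F_{\mathrm{lin}}\to F_\pi-F^{(m)}_{\ren},\qquad F_{\log}-(\Psi-\Phi_m)\to F^{(m)}_{\ren}.
\]
Hence part \textup{(5)} of Theorem \ref{thm:main} holds, with the explicit counterterm $\Psi-\Phi_m$.
\end{proposition}

\begin{proof}
Let $P^\Delta=\sum_i\rho_i/(x-\Delta_i)$. The choice of the $\rho_i$ says that $P^\Delta=P+O(x^{-m-1})$ as $x\to\infty$. So $P^\Delta\prod_i(x-\Delta_i)$ is the polynomial part of $P\prod_i(x-\Delta_i)$, which tends to $x^mP$. Hence $P^\Delta\to P$ uniformly on a fixed small circle around $x=0$.

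The terms of $F_{\mathrm{lin}}$ that contain the $\rho_i$ are integrals over this circle of $P^\Delta$ against fixed holomorphic functions. Replacing $P^\Delta$ by $P$ gives the corresponding terms of $F_\pi$. Likewise $F_{\log}-\Psi=\frac12\sum_{i,j}\rho_i\rho_jK_{\alpha\alpha}(\beta_i,\beta_j)$ is a double integral of $\frac12K_{\alpha\alpha}$ against $P^\Delta(x)P^\Delta(y)$, where $\alpha$ labels the pole being split. Replacing $P^\Delta$ by $P$ gives $F^{(m)}_{\ren}-\Phi_m$.
\end{proof}

\subsection{One movable pole, and examples}
The next statement contains the conjecture of \cite{MZ24}, in the form given in \cite[Section 5.4]{PvG26}.

\begin{corollary}\label{cor:MZ}
Let $\pi=(p)$. Then $F_\pi-\frac12c_1^2\log\tau_1$ is a polynomial in the flat coordinates, in $e^\beta$ and $e^{t_*-\beta}$, and, only if $p\geq3$, in $1/\tau_1$. Here $c_1=p\tau_p$ and $\tau_1=c_p^{1/p}$ are flat coordinates of the movable pole.
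\end{corollary}

\begin{proof}
By \eqref{eq:cj}, the $c_i$ are polynomials in $\tau_1,\dots,\tau_p$. By \eqref{eq:hj}, for $j>0$ we have $h_je^{j\beta}\in e^{j\beta}\CC[\underline t]$ and $h_{-j}e^{-j\beta}\in e^{j(t_*-\beta)}\CC[\underline t]$. Since $e^{t_*}=e^\beta e^{t_*-\beta}$, the claim follows from \eqref{eq:F} and part (3) of Theorem \ref{thm:main}.
\end{proof}

\begin{example}
Modulo multiples of $c_1^2$, formula \eqref{eq:Fren} gives
\begin{align*}
F^{(1)}_{\ren}&=\tfrac12c_1^2\beta+\tfrac12c_1^2\log c_1,\\
F^{(2)}_{\ren}&=\tfrac12c_1^2\beta+\tfrac14c_1^2\log c_2+\tfrac12c_1c_2-\tfrac1{24}c_2^2,\\
F^{(3)}_{\ren}&=\tfrac12c_1^2\beta+\tfrac16c_1^2\log c_3+\tfrac12c_1c_2+\tfrac1{24}(c_1c_3-c_2^2)-\tfrac1{960}c_3^2+\frac{c_1c_2^2}{6c_3}-\frac{c_2^4}{108c_3^2}.
\end{align*}
These agree with the expressions in \cite[Section 5.4]{PvG26}, except that the coefficient of $c_1^2\log c_3$ is printed there as $\frac12$. The value $\frac16$ is the one consistent with \cite[Example 4.4]{PvG26}.
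\end{example}

\begin{example}
For $n=3$ and $k=1$, put $t_3=3\tau_{1,\infty}$ and $t_2=-3\tau_{2,\infty}$. Then \eqref{eq:hj} and \eqref{eq:q} give $h_2=-t_3$, $h_1=t_2+\frac16t_3^2$ and $q_\infty=-\frac13t_2t_3$, as in the last example of \cite{PvG26}.
\end{example}

\begin{remark}
In \cite{PS26} the coefficient of $\sum_\alpha c_{1\alpha}$ that does not involve the $\beta_\alpha$ is specified as a solution of a system of differential equations. In our coordinates it is the quadratic form $q_\infty$.
\end{remark}

\section{Conclusion and Outlook}\label{sec:conc}

The decomposition \eqref{eq:F} reflects one local fact: the residue at a pole depends on the rest of the superpotential only to first order. The poles therefore interact in pairs, through the kernel $\log(e^z-e^\zeta)$. Each movable pole also has a self-interaction, made of the regular part of this kernel and the universal function $\Phi_m$.

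We expect the same three lemmas to apply to superpotentials of types $B$, $C$ and $D$, but we have not checked this. In higher genus the kernel depends on the moduli of the curve, so the Leibniz argument in Proposition \ref{prop:sum} would need further terms.

\end{document}
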